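\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\shom}{\mathscr H\!om}
\newcommand{\sext}{\mathscr E\!xt}
\newcommand{\Haus}{\mathrm{Haus}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\car}{char}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of local duality]{A short proof of local duality for commutative algebraic groups}
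\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a commutative algebraic group over a non-archimedean local field $k$. We give a short proof of the duality, due to Gonz\'alez-Avil\'es, between the fppf cohomology of $G$ and that of its truncated dual. The dual side is treated as a sequence of abstract groups, and the continuity of the pairings comes from a single fact, the local constancy of Brauer classes. The proof also removes the assumption that $G$ has no unipotent subgroups when $\car k=0$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a non-archimedean local field. Tate (in characteristic $0$) and Milne (in characteristic $p$) showed that the Weil--Ch\^atelet group of an abelian $k$-variety $A$ is Pontryagin dual to $A^\vee(k)$. Harari and Szamuely \cite{hsz} extended this to Deligne $1$-motives, and Rosengarten \cite{ros} proved an analogue for all affine commutative algebraic groups. In \cite{ga}, Gonz\'alez-Avil\'es deduced from the abelian and affine cases a duality for groups that need not be affine, proper, smooth or connected. His aim was to carry the duality of Lichtenbaum \cite{lich} and van Hamel \cite{vh} over to singular varieties; see \cite{rm} for subsequent work in that direction. This note gives a much shorter deduction from the same two cases.

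Consider an extension of commutative algebraic $k$-groups
\begin{equation}\label{E}
0\to L\xrightarrow{\ \iota\ } G\xrightarrow{\ \pi\ } A\to 0,
\end{equation}
with $L$ affine and $A$ an abelian variety. For an abelian fppf sheaf $F$, put
\begin{gather*}
F^D=\shom(F,\Gm),\qquad E^1(F)=\sext^1(F,\Gm),\\
D(F)=\tau_{\leq 0}\,\mathrm R\shom(F,\Gm[1]).
\end{gather*}
Then \eqref{E} has a connecting map $\partial\colon L^D\to E^1(A)=A^\vee$, and there are cup product pairings
\begin{equation}\label{cup}
H^r(k,G)\times H^{1-r}(k,D(G))\to \Br k=\Q/\Z .
\end{equation}

We use the topologies of \cite{ga}. The groups $H^r(k,G)$ carry the topologies of \cite{ces}, and $H^1(k,D(G))$ is discrete. We will see that \eqref{cup} maps $H^0(k,D(G))$ to the Pontryagin dual of $H^1(k,G)$, and $H^0(k,D(G))$ is given the initial topology for this map \cite[Definition 7.8]{ga}. We write $X_{\Haus}=X/\overline{\{0\}}$, and $X^\wedge$ for the completion of $X$ with respect to its open subgroups of finite index. Finally, with $L^D(k)$ discrete, put
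\[
H^{-1}_\wedge(k,D(G))=\Ker\bigl[\partial^\wedge\colon L^D(k)^\wedge\to A^\vee(k)^\wedge=A^\vee(k)\bigr].
\]

\begin{theorem}\label{main}
For every extension \eqref{E}, cup products induce continuous perfect pairings of Hausdorff locally compact abelian groups
\begin{enumerate}
\item[(i)] $G(k)^\wedge\times H^1(k,D(G))\to\Q/\Z$,
\item[(ii)] $H^1(k,G)\times H^0(k,D(G))_{\Haus}\to\Q/\Z$,
\item[(iii)] $H^2(k,G)\times H^{-1}_\wedge(k,D(G))\to\Q/\Z$.
\end{enumerate}
The two groups in {\rm(ii)} are second countable, the first is torsion, and the second is a topological extension
\begin{equation}\label{topext}
0\to \frac{A^\vee(k)}{\overline{\partial L^D(k)}}\to H^0(k,D(G))_{\Haus}\to
\Ker\bigl[H^1(k,L^D)\xrightarrow{\partial}H^1(k,A^\vee)\bigr]\to 0
\end{equation}
of a locally profinite group of finite exponent by a profinite group. For smooth $G$, the first group in {\rm(ii)} is countable and discrete and the second is profinite.
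\end{theorem}

This is \cite[Theorem 0.1]{ga} together with the complements stated after it, except that $L$ is now allowed to have unipotent subgroups when $\car k=0$.

Like the proofs in \cite{hsz} and \cite{ga}, ours is a d\'evissage along \eqref{E}. It is shorter for three reasons.

First, we never dualize, complete or topologize the cohomology sequence of $D(G)$ during the d\'evissage. We only determine which characters of $H^r(k,G)$ are cup products (Proposition \ref{chars}), and Pontryagin duality does the rest. We therefore need no exactness properties of $(-)^\wedge$ or $(-)_{\Haus}$. Nor do we need the continuity of $\partial$ on $H^1(k,L^D)$, which is obtained in \cite[Propositions 5.5 and 7.5]{ga} from the structure theory of algebraic groups.

Second, the topologies on $G(k)$ and $H^1(k,G)$ are both defined by algebraic families, and the cup product of a family with a fixed class is a Brauer class on the parameter scheme. So one argument (Lemma \ref{cont}) gives continuity in both degrees. In degree $0$ this Brauer class already appears in \cite[Proposition 7.14]{ga}, where it is handled by Gabber's theorem on Azumaya algebras. We use instead the standard henselization argument of \cite[Proposition 8.2.9]{poo}.

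Third, as in \cite[I, \S3]{adt}, we read the pairings as composition of morphisms, so that their compatibilities are instances of associativity. Group stacks, reflexivity and $1$-motives \cite[\S\S2, 3, 6]{ga} play no role in the proof of Theorem \ref{main}.

At the end of the note we show that the same method gives the extension of (iii) to $1$-motives \cite[Theorem 0.2]{ga}.

\section*{Use of AI disclosure}
This note was written by an AI system.

\section{Preliminaries}\label{prel}

Sheaves are abelian sheaves on the big fppf site of $k$, and algebraic groups are commutative group schemes of finite type over $k$. An \emph{LCA group} is a Hausdorff locally compact abelian group. A \emph{character} of an LCA group $X$ is a continuous homomorphism $X\to\R/\Z$, and $X^*$ is the Pontryagin dual. The characters of $X^\wedge$ are the same as the characters of $X$ of finite order. A pairing with values in the discrete group $\Q/\Z$ is \emph{perfect} if it identifies each factor topologically with the dual of the other.

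Let $G$ be an algebraic group. For $r=0,1$, a subset $U\subset H^r(k,G)$ is \emph{open} if
\begin{equation}\label{open}
\{t\in T(k): t^*\xi\in U\}\ \text{ is open in } T(k)
\end{equation}
for every $k$-scheme $T$ locally of finite type and every $\xi\in H^r(T,G)$ \cite[\S\S2.4, 2.5]{ces}. For $r=0$ this is the usual topology on $G(k)$. It is second countable, and it is profinite if $G$ is an abelian variety. For $r\geq2$ the group $H^r(k,G)$ is discrete. By \cite[\S1.4 and Proposition 4.2]{ces}, all these groups are LCA groups, $H^1(k,G)$ is discrete if $G$ is smooth, and all maps in the cohomology sequence
\begin{equation}\label{les}
\cdots\to H^r(k,L)\xrightarrow{\iota}H^r(k,G)\xrightarrow{\pi}H^r(k,A)\xrightarrow{\delta}H^{r+1}(k,L)\to\cdots
\end{equation}
of \eqref{E} are continuous.

Our arithmetic input consists of the following two theorems.

\begin{theorem}[Tate, Milne; {\cite[Corollary I.3.4, Theorem III.7.8]{adt}}]\label{MT}
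Let $A$ be an abelian $k$-variety. Then $H^2(k,A)=H^2(k,A^\vee)=0$, and the Poincar\'e biextension induces continuous perfect pairings
\[
H^r(k,A)\times H^{1-r}(k,A^\vee)\to\Q/\Z\qquad(r=0,1).
\]
\end{theorem}

\begin{theorem}[Rosengarten; {\cite[\S1.2, Chapter 3, Appendix G]{ros}}]\label{Ros}
Let $L$ be an affine algebraic group. Cup products induce continuous perfect pairings with values in $\Q/\Z$ on
\[
L(k)^\wedge\times H^2(k,L^D),\qquad H^1(k,L)\times H^1(k,L^D),\qquad H^2(k,L)\times L^D(k)^\wedge .
\]
Here $H^2(k,L^D)$ is discrete and $H^1(k,L^D)$ has the topology defined in \cite{ros}. The group $H^1(k,L)$ is second countable and of finite exponent.
\end{theorem}

In particular $H^1(k,A)$, $H^1(k,A^\vee)$, $H^2(k,L)$ and $H^2(k,L^D)$ are torsion, being duals of profinite groups.

We also recall that $A^D=0$ and that the Poincar\'e biextension identifies $A^\vee$ with $E^1(A)$ (the Barsotti--Weil formula \cite[VII, 1.3.8.2]{sga7}). Finally,
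\begin{equation}\label{van}
E^1(L)=0\quad\text{if $\car k>0$ or if $L$ is of multiplicative type,}
\end{equation}
by \cite[\S2.2]{ros} and \cite[VIII, Proposition 3.3.1]{sga7}.

\section{Abelian topological groups}

We record two standard facts.

\begin{lemma}\label{ext}
Let $f\colon X\to Y$ be a continuous homomorphism of LCA groups with closed image. Assume that $X$ is second countable or that $Y$ is discrete. Then $X\to f(X)$ is open, and every character of $X$ that kills $\Ker f$ equals $\psi\circ f$ for some $\psi\in Y^*$.
\end{lemma}

\begin{proof}
Openness is trivial if $Y$ is discrete, and is the open mapping theorem \cite[(5.29)]{hr} otherwise. The character thus descends to a character of the closed subgroup $f(X)$, which extends to $Y$ by \cite[(24.12)]{hr}.
\end{proof}

Each map in \eqref{les} has closed image, namely the kernel of the next map. Hence the lemma applies to each of the maps
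\[
G(k)\to A(k)\to H^1(k,L)\to H^1(k,G)\to H^1(k,A).
\]

\begin{lemma}\label{eval}
Let $X$ be an LCA group that is profinite or torsion. Then $X$ is totally disconnected, and evaluation is a continuous perfect pairing $X\times X^*\to\Q/\Z$.
\end{lemma}

\begin{proof}
Evaluation $X\times X^*\to\R/\Z$ is continuous and takes its values in $\Q/\Z$. By Pontryagin duality, the second assertion only asks that it be locally constant. Evaluation separates points on both sides and $\Q/\Z\subset\R/\Z$ is totally disconnected, so $X$ and $X^*$ are totally disconnected. Their open subgroups therefore form bases at $0$ \cite[(7.7)]{hr}. Given $(x,\chi)$, choose open subgroups $U\subset X$ and $V\subset X^*$ such that $\pr UV$, $\pr xV$ and $\pr U\chi$ lie in the arc $(-\frac14,\frac14)$. These three sets are unions of subgroups, so they are zero. Thus evaluation is constant on $(x+U)\times(\chi+V)$.
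\end{proof}

\section{The dual of a commutative algebraic group}

Fix an injective resolution $\Gm\to I$ and put $R(F)=\shom(F,I[1])$. Then $D(F)$ is the subcomplex $\tau_{\leq0}R(F)$. It lies in degrees $-1$ and $0$, with cohomology sheaves $F^D$ and $E^1(F)$. A class
\[
y\in H^{1-r}(k,R(F))=\Ext^{2-r}(F,\Gm)
\]
is a morphism $F\to\Gm[2-r]$ in the derived category. It induces maps
\begin{equation}\label{yT}
y_T\colon H^r(T,F)\to H^2(T,\Gm)
\end{equation}
that are natural in the $k$-scheme $T$. For $x\in H^r(k,F)$ put
\[
\pr xy=\inv_k(y_k(x))\in\Q/\Z .
\]
By adjunction this is the cup product for the evaluation map $F\otimes^{\mathbf L}R(F)\to\Gm[1]$, up to a sign depending only on $r$. Restricting it along
\[
D(G)\to R(G),\qquad A^\vee\simeq D(A)\to R(A),\qquad L^D[1]\to R(L),
\]
we recover, up to such signs, the pairing \eqref{cup} and the pairings of Theorems \ref{MT} and \ref{Ros}. We denote all of them by $\pr--$.

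Under the hypotheses of \cite{ga} we have $E^1(L)=0$ by \eqref{van}. The next lemma serves only to remove those hypotheses.

\begin{lemma}\label{acyc}
If $N$ is a subsheaf of $E^1(L)$, then $H^j(k,N)=0$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{van} we may assume that $\car k=0$. Then $L$ is the product of a group of multiplicative type and some $\Ga^d$, so $N\subset E^1(\Ga)^d$.

Let $S$ be a finite $k$-algebra with nilradical $\mathfrak n$. We check that every extension of $\Ga$ by $\Gm$ over $S$ splits (a far more general result is proved in \cite{rr}). Since $\Pic S[x]=\Pic (S/\mathfrak n)[x]=0$, the extension is given by a $2$-cocycle $c\in S[x,y]^\times$ with $c(x,0)=1$. Then $c\in1+\mathfrak n[x,y]$, and $f=\log c$ satisfies
\[
f(x,y)+f(x+y,z)=f(x,y+z)+f(y,z),\qquad f(x,0)=0 .
\]
Define $g\in\mathfrak n[x]$ by $g(0)=0$ and $g'(x)=f_y(x,0)$. Differentiating at $z=0$ gives $f_y(x,y)=g'(x+y)-g'(y)$. Hence $f=g(x+y)-g(x)-g(y)$, and $c$ is the coboundary of $\exp g$.

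Every fppf covering of a finite $k$-scheme is refined by one consisting of finite $k$-schemes \cite[17.16.2]{ega}. So $E^1(\Ga)$, and with it $N$, vanishes on all finite $k$-schemes. The \v Cech complexes of $N$ for these cofinal coverings are zero, and Cartan's criterion \cite[Tag 03F9]{sp} gives the result.
\end{proof}

\begin{proposition}\label{dual}
There is an exact sequence of abelian groups
\begin{equation}\label{dles}
\begin{split}
\cdots\to H^j(k,L^D)\xrightarrow{\partial}H^j(k,A^\vee)&\xrightarrow{\pi'}H^j(k,D(G))\\
&\xrightarrow{\iota'}H^{j+1}(k,L^D)\xrightarrow{\partial}\cdots
\end{split}
\end{equation}
which is adjoint to \eqref{les}: for classes of complementary degrees,
\begin{equation}\label{adj}
\pr{\pi x}{a'}=\pr{x}{\pi'a'},\qquad \pr{\iota l}{y}=\pr{l}{\iota'y},\qquad \pr{\delta a}{l'}=\pm\pr{a}{\partial l'},
\end{equation}
where the sign depends only on the degrees.
\end{proposition}

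\begin{proof}
Since $I$ consists of injectives, $0\to R(A)\to R(G)\to R(L)\to0$ is an exact sequence of complexes. Let $Q$ be the image of $D(G)$ in $R(L)$. We obtain an exact sequence of subcomplexes (compare \cite[Lemma 3.10]{bro})
\[
0\to D(A)\to D(G)\to Q\to0 .
\]
The complex $Q$ lies in $D(L)$ and agrees with it in degree $-1$. Its cohomology sheaves are thus $L^D$ and a subsheaf of $E^1(L)$. By Lemma \ref{acyc}, $L^D[1]\to Q$ induces isomorphisms $H^{j+1}(k,L^D)\simeq H^j(k,Q)$. The composite $L^D[1]\to Q\to D(A)[1]\simeq A^\vee[1]$ is determined by its effect on cohomology sheaves in degree $-1$, which is $\pm\partial$ by the definition of $\partial$. This gives \eqref{dles}.

By construction, \eqref{dles} maps to the long exact sequence of $\Ext^*(-,\Gm)$ for \eqref{E}. Up to the sign of the connecting maps, the arrows of that sequence are given by precomposition with $\pi$, $\iota$ and the class $A\to L[1]$ of \eqref{E}. The arrows of \eqref{les} are induced by the same three morphisms. So \eqref{adj} follows from the associativity of composition.
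\end{proof}

\section{The local duality theorems}

\begin{lemma}\label{cont}
Let $r\in\{0,1\}$ and $y\in H^{1-r}(k,D(G))$. Then $\pr-y$ is locally constant on $H^r(k,G)$.
\end{lemma}

\begin{proof}
Let $T$ be locally of finite type over $k$ and let $\xi\in H^r(T,G)$. Put $b=y_T(\xi)\in H^2(T,\Gm)$. The naturality of \eqref{yT} gives $\pr{t^*\xi}{y}=\inv_k(t^*b)$ for $t\in T(k)$. By \eqref{open}, it suffices to show that
\begin{equation}\label{brauer}
\text{for every $b\in H^2(T,\Gm)$, the map $t\mapsto t^*b$ is locally constant on $T(k)$.}
\end{equation}
We recall the proof from \cite[Proposition 8.2.9]{poo}. Fix $t\in T(k)$. After subtracting a constant class, we may assume that $t^*b=0$. By \cite[Th\'eor\`eme 11.7]{gr}, we may use \'etale cohomology, and $H^2(\mathcal O^h_{T,t},\Gm)\to\Br k$ is bijective. So $b$ vanishes on the henselization $\mathcal O^h_{T,t}$, and hence on some \'etale $T$-scheme $T'$ having a $k$-point above $t$. The image of $T'(k)$ in $T(k)$ is an open neighborhood of $t$ \cite[\S2.8]{ces}, and $b$ evaluates to zero on it.
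\end{proof}

By \eqref{dles}, the group $H^1(k,D(G))$ is torsion, so its elements define characters of $G(k)$ of finite order. Thus $y\mapsto\pr-y$ gives homomorphisms
\[
\gamma_0\colon H^1(k,D(G))\to (G(k)^\wedge)^*,\qquad \gamma_1\colon H^0(k,D(G))\to H^1(k,G)^* .
\]

\begin{proposition}\label{chars}
The map $\gamma_0$ is bijective and the map $\gamma_1$ is surjective.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} Let $r\in\{0,1\}$ and let $\chi$ be a character of $H^r(k,G)$, of finite order if $r=0$. By Theorem \ref{Ros}, $\chi\circ\iota=\pr-{l'}$ for some $l'\in H^{2-r}(k,L^D)$. We claim that $\partial l'=0$. If $r=0$, this holds because $H^2(k,A^\vee)=0$. If $r=1$, it follows from Theorem \ref{MT}, because for all $a\in A(k)$
\[
\pm\pr a{\partial l'}=\pr{\delta a}{l'}=\chi(\iota\delta a)=0 .
\]
Hence $l'=\iota'y$ for some $y\in H^{1-r}(k,D(G))$. By Lemma \ref{cont}, $\chi-\pr-y$ is a character, and by \eqref{adj} it kills $\iota H^r(k,L)=\Ker\pi$. By Lemma \ref{ext} it equals $\psi\circ\pi$ for a character $\psi$ of $H^r(k,A)$. By Theorem \ref{MT}, $\psi=\pr-{a'}$ for some $a'\in H^{1-r}(k,A^\vee)$. Therefore $\chi=\pr-{y+\pi'a'}$.

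\emph{Injectivity of $\gamma_0$.} Suppose that $\gamma_0(y)=0$. Then $\iota'y$ is orthogonal to $L(k)$, so it vanishes by Theorem \ref{Ros}. Write $y=\pi'a'$ with $a'\in H^1(k,A^\vee)$. The character $\pr-{a'}$ of $A(k)$ kills $\pi G(k)=\Ker\delta$. By Lemma \ref{ext} and Theorem \ref{Ros}, there is an $l'\in H^1(k,L^D)$ such that for all $a\in A(k)$
\[
\pr a{a'}=\pr{\delta a}{l'}=\pm\pr a{\partial l'} .
\]
Theorem \ref{MT} gives $a'=\pm\partial l'$, and so $y=\pi'a'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The groups $H^1(k,G)$ and $H^2(k,G)$ are torsion by \eqref{les}, and $G(k)^\wedge$ is profinite. By Lemma \ref{eval}, it suffices in each of (i)--(iii) to identify the right-hand group topologically with the dual of the left-hand group.

(i) The map $\gamma_0$ is a bijection between discrete groups.

(ii) The group $H^0(k,D(G))$ has the initial topology for $\gamma_1$, which is a surjection onto a Hausdorff group. Hence $\overline{\{0\}}=\Ker\gamma_1$, and $\gamma_1$ induces a topological isomorphism $H^0(k,D(G))_{\Haus}\simeq H^1(k,G)^*$.

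(iii) As $H^2(k,A)=0$, the group $H^2(k,G)$ is the cokernel of the map of discrete groups $\delta\colon H^1(k,A)\to H^2(k,L)$. Its dual is the kernel of $\delta^*$. Theorems \ref{MT} and \ref{Ros} identify $\delta^*$ with a continuous map $L^D(k)^\wedge\to A^\vee(k)$. By \eqref{adj}, this map agrees with $\pm\partial^\wedge$ on the dense image of $L^D(k)$, and hence everywhere.

It remains to prove the complements. Put
\[
B=\iota H^1(k,L),\qquad C=\Ker\bigl[\delta\colon H^1(k,A)\to H^2(k,L)\bigr].
\]
Since $H^1(k,A)$ is discrete, $B$ is open in $H^1(k,G)$ with quotient $C$. By Lemma \ref{ext}, $B\simeq H^1(k,L)/\delta A(k)$ topologically. Pontryagin duality preserves second countability \cite[(24.14)]{hr}, so $C\subset A^\vee(k)^*$ is countable. As $B$ is second countable, so are $H^1(k,G)$ and its dual.

By \eqref{adj} and Theorems \ref{MT} and \ref{Ros}, the annihilator of $\delta A(k)$ in $H^1(k,L^D)$ is $\Ker\partial$, and the annihilator of $\partial L^D(k)$ in $H^1(k,A)$ is $C$. Therefore the topological extension
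\[
0\to C^*\to H^1(k,G)^*\to B^*\to0
\]
is \eqref{topext}. Here $C^*$ is profinite, since $C$ is discrete and torsion. The LCA group $B^*$ has finite exponent, so it is locally profinite by Lemma \ref{eval}. Finally, if $G$ is smooth, then $H^1(k,G)$ is discrete, second countable and torsion. It is thus countable with profinite dual.
\end{proof}

\begin{remark}
By \eqref{adj}, the map $\partial\colon H^1(k,L^D)\to H^1(k,A^\vee)$ is, up to sign, the Pontryagin dual of $\delta\colon A(k)\to H^1(k,L)$. Its continuity \cite[Proposition 7.5]{ga}, which we did not use, is therefore automatic.
\end{remark}

We close with the version of (iii) for $1$-motives. Let $K$ be an affine algebraic group and let $u\colon K^D\to G$ be a morphism of sheaves. Put $M=[K^D\to G]$ and $M'=[K^D\to A]$, in degrees $-1$ and $0$. There are exact sequences
\begin{equation}\label{mot}
0\to L\to M\to M'\to0,\qquad 0\to A\to M'\to K^D[1]\to0 .
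\end{equation}
The \emph{dual $1$-motive} of $M$ is the connecting map $u^\vee\colon L^D\to G^\vee$ of the first sequence, where $G^\vee=\sext^1(M',\Gm)$. We use the equalities $K^{DD}=K$ and $H^3(k,K^D)=0$ \cite[\S\S2.4, 3.1]{ros} and $E^1(K^D)=0$ \cite[Lemma 1.14]{rus}. The second sequence then shows that $\sext^i(M',\Gm)=0$ for $i\leq0$, and that $G^\vee$ is an extension of $A^\vee$ by $K$, hence an algebraic group.

\begin{theorem}[{\cite[Theorem 0.2]{ga}}]
The discrete group $H^2(k,M)$ is torsion, and there is a continuous perfect pairing
\[
H^2(k,M)\times\Ker\bigl[(u^\vee)^\wedge\colon L^D(k)^\wedge\to G^\vee(k)^\wedge\bigr]\to\Q/\Z .
\]
\end{theorem}

\begin{proof}
The second sequence in \eqref{mot} gives $H^2(k,M')=0$ and an exact sequence
\[
H^1(k,A)\to H^1(k,M')\to H^2(k,K^D)\to0 .
\]
So $H^1(k,M')$ is torsion; we give it the discrete topology. As $\sext^i(M',\Gm)=0$ for $i\leq0$, a $T$-point of $G^\vee$ is a morphism $M'\to\Gm[1]$ in the derived category of $T$. Composition therefore defines a pairing $G^\vee(k)\times H^1(k,M')\to\Q/\Z$. By associativity, it is compatible up to sign with the pairings for $K$, $A$ and $L$.

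Let $x\in H^1(k,M')$. The function $\pr-x$ is the evaluation of a class in $H^2(G^\vee,\Gm)$, namely the composite of $x$ with the universal point of $G^\vee$. By \eqref{brauer} it is a character of $G^\vee(k)$, and it has finite order. Every character $\chi$ of finite order arises in this way. Indeed, by Theorem \ref{Ros} and the sequence above, we may subtract some $\pr-x$ and assume that $\chi$ kills $K(k)$. By Lemma \ref{ext}, $\chi$ then comes from a character of $A^\vee(k)$, and so from $H^1(k,A)$ by Theorem \ref{MT}. Dualizing, we obtain a continuous injection $\zeta\colon G^\vee(k)^\wedge\to H^1(k,M')^*$.

Now $H^2(k,M)$ is the cokernel of $H^1(k,M')\to H^2(k,L)$. It is thus torsion, and its dual is the kernel of the transpose $L^D(k)^\wedge\to H^1(k,M')^*$. This transpose agrees with $\pm\zeta\circ(u^\vee)^\wedge$ on the image of $L^D(k)$, and hence everywhere. Since $\zeta$ is injective, Lemma \ref{eval} finishes the proof.
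\end{proof}

\end{document}
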